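\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\H{\mathbb{H}}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\V{\mathcal{V}}
\def\O{\mathcal{O}}
\def\N{\mathcal{N}}
\def\cS{\mathcal{S}}
\def\g{\gamma}
\def\ep{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\title{Geodesic percolation in homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benjamini, Jonasson, Schramm and Tykesson asked in which homogeneous spaces the Poisson
Boolean model can contain, or leave room for, an infinite geodesic. We show that this happens
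for all invariant metrics exactly when the space has exponential growth, and we find the
critical intensity for every symmetric space of non-compact type. We also give homogeneous
metrics arbitrarily close to the Euclidean one for which it happens.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected Lie group and $K$ a compact subgroup. Give the homogeneous space
$M=G/K$ a $G$-invariant Riemannian metric and put $o=eK$. Every connected homogeneous
Riemannian manifold has this form. By a {\it segment}, a {\it ray} or a {\it line} in $M$ we
mean an isometric embedding of a compact interval, of $[0,\infty)$ or of $\R$. Thus our
geodesics are always length minimizing. The open ball with center $x$ and radius $t$ is denoted
by $B(x,t)$, and
\[
h=\lim_{t\to\infty}\tfrac1t\log\vol B(o,t).
\]
We say that $M$ has {\it exponential growth} if $h>0$. This does not depend on the metric.
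By a theorem of Guivarc'h \cite{Gu} and Jenkins \cite{Je}, it fails exactly when the Lie algebra
$\mathfrak g$ of $G$ is of {\it type R}, which means that all eigenvalues of all the operators
$\ad X$ are purely imaginary. In that case $G$ and $M$ have polynomial growth.

Fix $\lambda,R>0$ and let $\Pi$ be a Poisson point process in $M$ with intensity $\lambda\vol$.
The {\it vacant set} and the {\it occupied set} of the associated Boolean model are the closed sets
\[
\V=\{x\in M;\ d(x,\Pi)\geq R\}\qquad\text{and}\qquad\O=\{x\in M;\ d(x,\Pi)\leq R\}.
\]
Say that the metric has {\it geodesic percolation} if, for every $R$, the set $\V$ almost surely
contains a line when $\lambda$ is small enough and $\O$ almost surely contains a line when
$\lambda$ is large enough. At the other extreme, call the metric {\it opaque} if, for all $\lambda$
and $R$, almost surely neither set contains a ray. Let $\lambda_c(R)$ be the supremum of those
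$\lambda$ for which $\V$ almost surely contains a line.

The basic examples are described by the following result of Benjamini, Jonasson, Schramm and
Tykesson \cite{BJST}. The value of the threshold goes back to Kahane \cite{Ka} and Lyons \cite{Ly2}.

\begin{theorem}\label{known}
Euclidean space is opaque. The hyperbolic plane has geodesic percolation, and for it
$\lambda_c(R)=(2\sinh R)^{-1}$.
\end{theorem}

Lyons \cite{Ly2} also treated the vacant set in simply connected manifolds of negative
curvature, with the exact threshold when the curvature is constant. More recently, visibility
through the vacant set has been studied by B\"uhler, Hug and Th\"ale \cite{BHT} in real hyperbolic
space and by Hashorva and Th\"ale \cite{HT} in homogeneous harmonic manifolds.

The authors of \cite{BJST} attribute the contrast in Theorem~\ref{known} to the exponential
divergence of geodesics, and they pose the problem of determining the homogeneous spaces in
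which geodesics percolate. A general invariant metric has curvature of both signs and conjugate
points, and its lines are not known explicitly. Our main result gives an answer that uses no
information about curvature.

\begin{theorem}\label{main}
The following conditions on $M=G/K$ are equivalent.
\begin{enumerate}
\item[(i)] $M$ has exponential growth.
\item[(ii)] Every $G$-invariant metric on $M$ has geodesic percolation.
\item[(iii)] No $G$-invariant metric on $M$ is opaque.
\end{enumerate}
\end{theorem}

The opaque metrics needed here are supplied by the next result.

\begin{theorem}\label{nil}
Suppose that $M$ admits a Riemannian submersion, with fibers of bounded diameter, onto a simply
connected nilpotent Lie group with a left-invariant metric. Then $M$ is opaque.
\end{theorem}

For instance, let $G$ be simply connected and solvable, and suppose that every $\ad X$ has real
eigenvalues. Then a left-invariant metric on $G$ is opaque if $G$ is nilpotent and has geodesic
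percolation otherwise. Among the eight geometries of Thurston, $\H^3$, $\H^2\times\R$,
$\widetilde{\mathrm{SL}}(2,\R)$ and $\mathrm{Sol}$ have geodesic percolation and the other four
are opaque.

When $G$ is unimodular the proof of Theorem~\ref{main} is quantitative. Let $N_R(A)$ be the open
$R$-neighborhood of a set $A$ and let $\tau_R(t)$ be the supremum of $\vol N_R(\g)$ over all
segments $\g$ of length at most $t$. This is a subadditive function of $t$, so we may define
\[
\tau(R)=\lim_{t\to\infty}\tau_R(t)/t .
\]
If $M$ is a symmetric space of non-compact type, let $\mathfrak a^+$ be a closed Weyl chamber and
let $2\rho$ be the sum of the positive roots, counted with multiplicity. A unit vector
$H\in\mathfrak a^+$ determines the line $\g_H(t)=\exp(tH)o$. Denote by $\tau(R,H)$ the volume of
the set of points of $N_R(\g_H)$ whose nearest point on this line lies in $\g_H([0,1])$.

\begin{theorem}\label{sharp}
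If $G$ is unimodular and $h>0$ then $\lambda_c(R)\geq h/\tau(R)$. If $M$ is a symmetric space of
non-compact type, of any rank, then
\begin{equation}\label{formula}
\lambda_c(R)=\max_{H\in\mathfrak a^+,\ |H|=1}\ \frac{2\rho(H)}{\tau(R,H)} .
\end{equation}
\end{theorem}

For $\H^2$ we have $h=1$ and $\tau(R)=2\sinh R$, so the first statement cannot be improved in general.

It is tempting to guess that every homogeneous metric of polynomial growth is opaque. This is false.

\begin{theorem}\label{flat}
For some $d$ there is a solvable Lie group $G$, diffeomorphic to $\R^d$, with a continuous family
of left-invariant metrics $g_\ep$, $\ep\geq0$, such that $(G,g_0)$ is Euclidean space and $g_\ep$
has geodesic percolation for every $\ep>0$.
\end{theorem}

So the quantifier over metrics in Theorem~\ref{main} is essential. For a single metric of
polynomial growth, the answer is determined neither by the group nor by the metric up to a
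bi-Lipschitz factor arbitrarily close to one. We do not give a criterion that decides every such metric.

In \S\ref{overlap} we reduce the existence of lines to the construction of random segments
that rarely stay near each other. These are produced for unimodular groups in \S\ref{unimod} by
a counting argument, which is the main step. Theorem~\ref{sharp} is completed in \S\ref{symm}.
In \S\ref{simil} we pass to arbitrary groups of exponential growth, and in \S\ref{nilp} we prove
Theorem~\ref{nil} and finish the proof of Theorem~\ref{main}. The metrics of Theorem~\ref{flat}
are constructed in \S\ref{near}.

\section{The overlap of two segments}\label{overlap}

By a {\it random family} we mean a sequence of random segments $\g_n:[-n,n]\to M$, $n\geq1$, such
that $d(o,\g_n(0))$ is bounded by a constant independent of $n$. We always write $\g_n'$ for an
independent copy of $\g_n$. For two segments let
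\[
U_R(\g,\g')=\vol\big(N_R(\g)\cap N_R(\g')\big).
\]
The following is the usual second moment argument for paths with exponential intersection
tails; see \cite{CD} and \cite{BPP}.

\begin{proposition}\label{second}
Let $\lambda_0,R>0$ and suppose that there is a random family with
\[
\sup_n\E\exp\big(\lambda_0U_R(\g_n,\g_n')\big)<\infty .
\]
Then $\V$ almost surely contains a line if $\lambda\leq\lambda_0$, and $\O$ almost surely
contains a line if $\lambda$ is large enough.
\end{proposition}

\begin{proof}
In each case we attach to a segment $\g$ an event $A(\g)$ of positive probability that forces
$\g$ to lie in the set in question, in such a way that
\begin{equation}\label{corr}
\P\big(A(\g)\cap A(\g')\big)\leq e^{\lambda_0U_R(\g,\g')}\,\P(A(\g))\,\P(A(\g')).
\end{equation}
For $\V$ let $A(\g)$ be the event that $\Pi$ misses $N_R(\g)$. Then \eqref{corr} holds for
$\lambda\leq\lambda_0$. For $\O$, partition $M$ into the Voronoi cells of a maximal
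$R/3$-separated set. Each has diameter less than $R$ and volume at least $v=\vol B(o,R/6)$.
Let $A(\g)$ be the event that every cell meeting $\g$ contains a point of $\Pi$. At most
$U_R(\g,\g')/v$ cells meet both segments, so \eqref{corr} holds as soon as
$(1-e^{-\lambda v})^{-1/v}\leq e^{\lambda_0}$.

Let $X_n$ be the average of $1_{A(\g)}/\P(A(\g))$ over the law of $\g_n$. This is a function of
$\Pi$ with $\E X_n=1$, and \eqref{corr} gives $\E X_n^2\leq C$. Hence $\P(X_n>0)\geq1/C$.
So with probability at least $1/C$ our set contains a segment of length $2n$ whose midpoint lies
in a fixed compact ball. These events decrease with $n$. On their intersection the set, being
closed, contains a line by the Arzel\`a--Ascoli theorem. Finally, the existence of a line is a
$G$-invariant event. Since $M$ is not compact, $\Pi$ is ergodic under $G$, and this event has
probability one.
\end{proof}

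For segments $\g,\g'$ defined on $[-n,n]$ put
\[
D_r(\g,\g')=\diam\big(\{0\}\cup\{t;\ d(\g(t),\g')\leq r\}\big),
\]
where $d(\g(t),\g')$ is the distance to the image of $\g'$. Say that $M$ {\it branches at rate}
$c>0$ if for each $r\geq1$ there is a random family with
\[
\sup_n\E\exp\big(cD_r(\g_n,\g_n')\big)<\infty .
\]
When $r\geq2R$ the set $N_R(\g)\cap N_R(\g')$ lies in the $R$-neighborhood of a subsegment of $\g$
of length $D_r(\g,\g')$. Therefore
\begin{equation}\label{UD}
U_R(\g,\g')\leq\tau_R\big(D_r(\g,\g')\big),
\end{equation}
and Proposition~\ref{second} has the following consequence.

\begin{proposition}\label{branch}
If $M$ branches at rate $c$ then it has geodesic percolation, and $\lambda_c(R)\geq c/\tau(R)$.
\end{proposition}

\section{Unimodular groups}\label{unimod}

The first statement of Theorem~\ref{sharp} follows from Proposition~\ref{branch} and the next result.

\begin{proposition}\label{uni}
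If $G$ is unimodular then $M$ branches at every rate less than $h$.
\end{proposition}

For rays in a Cayley graph an analogous fact is due to Lyons \cite{Ly1}, who used the tree of
lexicographically least geodesics. We have no such tree, and we need to control both ends of a
segment. Instead we join $o$ to many distant points and then choose a good place to put the
midpoint.

Since $G$ is unimodular, its Haar measure $m$ may be normalized so that
\begin{equation}\label{haar}
m\{g;\ gx\in A\}=\vol A
\end{equation}
for all $x\in M$ and all Borel sets $A$. Fix a maximal $1$-separated set $\N\subset M$ and for
each $x\in M$ choose $\hat x\in\N$ with $d(x,\hat x)\leq1$.

Let $L$ be a positive integer and $\cS$ a finite non-empty set of segments $[0,L]\to M$. Define
a $G$-invariant measure on the space of all such segments by
\[
\Lambda(F)=\frac1{L|\cS|}\sum_{\g\in\cS}m\{g;\ g\g\in F\},
\]
and let $\psi_r(x,y)$ be the $\Lambda$-measure of the set of segments that meet both $B(x,r)$ and
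$B(y,r)$. Thus $\psi_r(gx,gy)=\psi_r(x,y)$ for $g\in G$.

\begin{lemma}\label{mass}
For each $r>0$ there is a constant $C_r$, independent of $L$ and $\cS$, such that for all $x\in M$ and $t\geq0$
\[
\sum_{y\in\N,\ |d(x,y)-t|\leq2}\psi_r(x,y)\leq C_r .
\]
\end{lemma}

\begin{proof}
A segment $\g$ that meets $B(x,r)$ has $\g(s)\in B(x,r+1)$ for some integer $s\in[0,L]$. By
\eqref{haar} the set of these segments has measure at most $2\vol B(o,r+1)$. Suppose that
$\g(s_0)\in B(x,r)$ and that $\g(s)\in B(y,r)$ for some $y$ occurring in the sum. Then $|s-s_0|$
differs from $t$ by at most $2r+2$. So $y$ lies within $r$ of one of two subsegments of $\g$ of
length at most $4r+4$, and each $\g$ is counted for a bounded number of $y$.
\end{proof}

Call a pair $(\g,s)$ with $\g\in\cS$ and $s\in\Z\cap[n,L-n]$ a {\it marked segment}.

\begin{lemma}\label{marked}
Let $r\geq1$ and $c,A>0$. Suppose that for each $n$ there are $L$ and $\cS$ for which at least
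$L|\cS|/8$ marked segments $(\g,s)$ satisfy
\begin{equation}\label{light}
\psi_{r+1}\big(\g(s-a),\g(s+b)\big)\leq Ae^{-c(a+b)}\qquad\text{for all integers } 0\leq a,b\leq n.
\end{equation}
Then there is a random family, made of $G$-translates of subsegments of members of these sets $\cS$, with
$\sup_n\E\exp(c'D_r(\g_n,\g_n'))<\infty$ for every $0<c'<c$.
\end{lemma}

\begin{proof}
Choose $(\g,s)$ uniformly among the marked segments that satisfy \eqref{light}. Then choose $g$
according to the normalized restriction of $m$ to $\{g;\ g\g(s)\in B(o,1)\}$, and put
\[
\g_n(t)=g\g(s+t),\qquad|t|\leq n .
\]
For given $g$ and $\g$ there are at most two integers $s$ with $g\g(s)\in B(o,1)$. Hence the law of
$g\g$ is bounded above by $C\Lambda$, where $C=16/\vol B(o,1)$.

Let $-\alpha\leq0\leq\beta$ be the extreme points of the set whose diameter is
$D_r(\g_n,\g_n')$, and put $a=\lfloor\alpha\rfloor$ and $b=\lfloor\beta\rfloor$. Then $\g_n'$ meets both
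$B(\g_n(-a),r+1)$ and $B(\g_n(b),r+1)$. When $\alpha$ or $\beta$ vanishes we use here that
$d(\g_n(0),\g_n'(0))<2$. By \eqref{light} and the invariance of $\psi_{r+1}$, the conditional
probability of any given value of $(a,b)$, given $\g_n$, is at most $CAe^{-c(a+b)}$. As
$D_r(\g_n,\g_n')\leq a+b+2$, the result follows on summing over $a$ and $b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{uni}]
Fix $r\geq1$ and $0<c<h$. It is enough to verify the hypothesis of Lemma~\ref{marked}.
Put $\ep=(h-c)/40$.

Take a maximal $3$-separated subset of the sphere of radius $L$ about $o$, and let $\cS$ consist of
one segment from $o$ to each of its points. The balls of radius $4$ about these points cover
$B(o,L+1)\setminus B(o,L)$. By the definition of $h$ there are therefore arbitrarily large integers $L$ with
\begin{equation}\label{many}
|\cS|\geq e^{(h-\ep)L}.
\end{equation}
Note that a segment $\g\in\cS$ is determined by $\widehat{\g(L)}$.

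Let $T\geq1$ be a constant to be chosen. Call an interval $[i,j]\subset[0,L]$ with integer
endpoints {\it heavy} for $\g$ if
\[
j-i\geq T\qquad\text{and}\qquad\psi_{r+1}(\g(i),\g(j))>e^{-c(j-i)} .
\]
Call $\g\in\cS$ {\it bad} if the union of its heavy intervals has length greater than $L/4$. We
will show that few segments are bad by counting their endpoints.

Suppose that $i$, $j$ and $x=\widehat{\g(i)}$ are given, and let $y=\widehat{\g(j)}$. Then
$|d(x,y)-(j-i)|\leq2$. So there are at most $C_0e^{(h+\ep)(j-i)}$ possibilities for $y$. If $[i,j]$ is
heavy then also $\psi_{r+2}(x,y)>e^{-c(j-i)}$, and Lemma~\ref{mass} leaves at most $C_0e^{c(j-i)}$
possibilities. Here $C_0\geq1$ does not depend on $L$, $\cS$ or $T$.

Let $\g$ be bad. Choose a minimal set of its heavy intervals with the same union and list them from
left to right. Those in odd positions are disjoint, as are those in even positions. So $\g$ has a
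system of disjoint heavy intervals of total length greater than $L/8$. Such a system is determined by its
endpoints, of which there are at most $2L/T$. We now fix $T$ so large that $C_0^{2/T}\leq e^\ep$ and that,
for large $L$, there are at most $e^{\ep L}$ possible systems.

A given system cuts $[0,L]$ into at most $2L/T+1$ intervals. Starting from $\g(0)=o$ and applying the
two bounds above to these intervals in turn, we find at most
\[
C_0^{2L/T+1}\exp\big((h+\ep)L-(h-c)L/8\big)
\]
possibilities for $\widehat{\g(L)}$. Since $(h-c)/8=5\ep$, the number of bad segments is at most
$C_0e^{(h-2\ep)L}$.

Given $n$, choose $L\geq8n$ that satisfies \eqref{many} and is so large that at most half of $\cS$ is bad.
If $\g$ is not bad then its heavy intervals contain at most $L/2$ integers. Hence at least $L/4$ integers
$s\in[n,L-n]$ lie in none of them. For such $s$ no interval $[s-a,s+b]$ is heavy, which gives
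\eqref{light} with $A=1$ when $a+b\geq T$. Lemma~\ref{mass} shows that $\psi_{r+1}\leq C_{r+2}$
everywhere, so \eqref{light} holds for all $a,b$ with $A=\max(1,C_{r+2}e^{cT})$.
\end{proof}

\section{Symmetric spaces}\label{symm}

In this section we prove \eqref{formula}. We may take $G$ to be the identity component of the
isometry group of $M$, which is semisimple and so unimodular. In the polar coordinates $k\exp(H)o$, with
$k\in K$ and $H\in\mathfrak a^+$, the volume element is a constant multiple of
\begin{equation}\label{polar}
\prod_{\alpha>0}\big(\sinh\alpha(H)\big)^{m_\alpha}\,dH\,dk,
\end{equation}
where $m_\alpha$ is the multiplicity of the root $\alpha$; see \cite[Ch.~I, \S5]{He}.
The normal exponential map of $\g_H$ is a diffeomorphism that depends continuously on $H$, so
$\tau(R,H)$ is continuous in both variables. Using the translations $\exp(sH)$ we see that a
subsegment $\g$ of $\g_H$ of length $t$ satisfies
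\begin{equation}\label{tube}
t\,\tau(R,H)\leq\vol N_R(\g)\leq t\,\tau(R,H)+2\vol B(o,R).
\end{equation}

\subsubsection*{The lower bound}
Fix a unit vector $H\in\mathfrak a^+$ and $r\geq\max(1,2R)$. Given $n$, take $L=8n$ and let $\cS$ consist
only of the restriction of $\g_H$ to $[0,L]$.

The $1$-neighborhood of the orbit $K\g_H(t)$ contains $K\exp(tH+Y)o$ for all $Y$ in a fixed small
ball in the interior of $\mathfrak a^+$. By \eqref{polar} and the inequality
$\sinh(u+u')\geq e^u\sinh u'$ for $u\geq0$, its volume is at least a constant times $e^{2\rho(H)t}$. The same lower
bound therefore holds for the number of $y\in\N$ within distance $2$ of the orbit. By $K$-invariance each of these
satisfies
\[
|d(o,y)-t|\leq2\qquad\text{and}\qquad\psi_{r+3}(o,y)\geq\psi_{r+1}(o,\g_H(t)).
\]
Lemma~\ref{mass} now gives $\psi_{r+1}(o,\g_H(t))\leq Ae^{-2\rho(H)t}$ with $A$ independent of $L$
and $t$. After translating along $\g_H$ we see that every marked segment satisfies \eqref{light} with
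$c=2\rho(H)$. For the random family of Lemma~\ref{marked} we may use the upper bound of \eqref{tube} in
place of $\tau_R$ in \eqref{UD}. Proposition~\ref{second} then shows that
$\lambda_c(R)\geq2\rho(H)/\tau(R,H)$.

\subsubsection*{The upper bound}
Suppose that $\lambda$ exceeds the right hand side of \eqref{formula}. By continuity there is an
$\ep\in(0,R)$ such that
\[
\lambda\tau(R-\ep,H)\geq2\rho(H)+\ep
\]
for all unit vectors $H\in\mathfrak a^+$. Let $\Omega$ be the set of $y\in M$ for which $\Pi$ misses the
$(R-\ep)$-neighborhood of the segment from $o$ to $y$. By \eqref{polar} and \eqref{tube},
\[
\E\vol\Omega\leq C\int_{\mathfrak a^+}e^{-\ep|H|}\,dH<\infty .
\]
If $\V$ contains a ray $\g$ that starts in $B(o,\ep)$, then $N_\ep(\g)\subset\Omega$ by the convexity of
the distance function, and so $\vol\Omega=\infty$. This event therefore has probability zero. Countably many
balls of radius $\ep$ cover $M$, so almost surely $\V$ contains no ray. This completes the proof of
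Theorem~\ref{sharp}.

\section{Groups of similarities}\label{simil}

We now remove the assumption of unimodularity. By Proposition~\ref{branch}, the following result
shows that (i) implies (ii) in Theorem~\ref{main}.

\begin{proposition}\label{expo}
If $M$ has exponential growth then it branches at some positive rate.
\end{proposition}

This is a consequence of Proposition~\ref{uni} and three lemmas. Suppose that $\phi:G\to G'$ is a
surjective homomorphism of Lie groups and let $M'=G'/\phi(K)$. The derivative at $o$ of the natural map
$f:M\to M'$ is surjective and $K$-equivariant. The quotient inner product therefore extends to a
$G'$-invariant metric on $M'$, for which $f$ is a Riemannian submersion.

\begin{lemma}\label{lift}
If $M'$ branches at rate $c$ then so does $M$.
\end{lemma}

\begin{proof}
Horizontal lifting preserves length and $f$ does not increase distances, so a horizontal lift of a
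segment is a segment. Given a random family in $M'$, lift a measurably chosen shortest path from $f(o)$ to
$\g_n(0)$, starting at $o$, and lift $\g_n$ through its endpoint. This gives a random family in $M$, and
$D_r$ does not increase.
\end{proof}

\begin{lemma}\label{hyp}
If $M$ is quasi-isometric to $\H^k$ for some $k\geq2$ then it branches at some positive rate.
\end{lemma}

\begin{proof}
The space $M$ is Gromov hyperbolic, and there is a quasi-isometric embedding $\iota$ of the $3$-regular tree
in $M$. Choose a path $(p_i)_{i\in\Z}$ without backtracking through a fixed root $p_0$ by making
uniform choices, beginning with two distinct edges at the root. Let $l$ be large in terms of $n$
and join $\iota(p_{-l})$ to $\iota(p_l)$ by a segment. By the stability of quasi-geodesics
\cite[III.H.1.7]{BH}, its Hausdorff distance from $\{\iota(p_i);\ |i|\leq l\}$ is bounded independently of
$l$ and $p$. Parametrize it so that time $0$ occurs at a point nearest to $\iota(p_0)$, and let $\g_n$ be its
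restriction to $[-n,n]$.

If $d(\g_n(t),\g_n')\leq r$ then some $p_i$ with $|i|\geq c_1|t|-C$ is within distance $C$ of the path $p'$.
Here $C$ may depend on $r$ but $c_1>0$ does not. The two paths then have a common vertex at distance at
least $c_1|t|-2C$ from the root. The probability of a common vertex at distance $j$ is
$O(2^{-j})$, so $M$ branches at every rate less than $c_1\log2$.
\end{proof}

The last lemma is a form of a familiar reduction for Lie groups that are not of type R.

\begin{lemma}\label{sim}
Suppose that $\mathfrak g$ is not of type R and has no non-compact simple quotient. Then $G$ maps onto a
closed transitive group of isometries of $\H^k$ for some $k\geq2$.
\end{lemma}

\begin{proof}
Let $\mathfrak g'$ be a quotient of $\mathfrak g$ of least dimension that is not of type R, and let $E$ be a
minimal non-zero ideal of $\mathfrak g'$. Since $\mathfrak g'/E$ is of type R, there is an
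$X\in\mathfrak g'$ such that $\ad X$ has an eigenvalue on $E$ with non-zero real part. The ideal $E$ is
abelian or semisimple. In the second case it would be a direct summand, hence compact, and $\ad X$
would act on it as an inner derivation, with imaginary eigenvalues. So $E$ is abelian.

The image $\mathfrak l$ of $\mathfrak g'$ in $\mathfrak{gl}(E)$ acts irreducibly. It is therefore
the direct sum of its center $\mathfrak z$ and a semisimple algebra, which by hypothesis is the Lie algebra of a compact
connected group $Q\subset\mathrm{GL}(E)$. By Schur's lemma, $\mathfrak z$ and the identity generate a field $F$
isomorphic to $\R$ or $\C$. Choose an inner product on $E$ that is invariant under $Q$ and under the
elements of $F$ of modulus one. Then $J=\exp(\mathfrak z)Q$ is a group of similarities. In particular, all
eigenvalues of $\ad X$ on $E$ have the same non-zero real part, and $\exp\mathfrak z$ is a connected Lie
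subgroup of $F^\times$ not contained in the unit circle. Such a subgroup is closed. Hence $J$ is closed
and contains similarities of every ratio. It follows that $E\rtimes J$ is a closed transitive group of
isometries of the upper half-space $E\times(0,\infty)$.

Let $\mathfrak h$ be the sum of the generalized eigenspaces of $\ad X$ in $\mathfrak g'$ that belong to purely
imaginary eigenvalues. This is a subalgebra complementary to $E$. Thus $\mathfrak g'=E\rtimes\mathfrak h$
maps onto $E\rtimes\mathfrak l$, and the universal cover of $G$ maps onto $E\rtimes J$. A central element of
$E\rtimes J$ commutes with all translations and so is a translation. It also commutes with a similarity of
ratio different from one and so is trivial. The homomorphism therefore factors through $G$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{expo}]
If $\mathfrak g$ has a non-compact simple quotient, let $G'$ be the adjoint group of that quotient. It is unimodular and
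has exponential growth, so $M'$ branches at a positive rate by Proposition~\ref{uni}. Otherwise let $G'$ be
the group given by Lemma~\ref{sim}. It acts properly and transitively by isometries on both $M'$ and
$\H^k$, so these spaces are quasi-isometric and Lemma~\ref{hyp} applies to $M'$. In both cases the result
follows from Lemma~\ref{lift}.
\end{proof}

\section{Nilpotent groups}\label{nilp}

Let $N$ be a simply connected nilpotent Lie group with Lie algebra $\mathfrak n$ and a left-invariant
metric. Give each quotient group the quotient metric and write $|g|$ for the distance from $g$ to the
identity. Let $\pi$ be the projection onto the Euclidean space $N/[N,N]$.

We will show that a long segment in $N$ is nearly straight for most of its length, so that there are too few
essentially different segments for any to survive. For related results on the large scale behavior of
geodesics in nilpotent groups see Hakavuori and Le Donne \cite{HL}.

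\begin{lemma}\label{drift}
Given $\ell,\kappa>0$ there is an $m_0$ such that
\[
|g_1g_2\cdots g_m|\leq\sum_{i=1}^m|\pi(g_i)|+\kappa m
\]
whenever $m\geq m_0$ and $|g_i|\leq\ell$ for all $i$.
\end{lemma}

\begin{proof}
We use induction on the step $s$ of $N$, the abelian case being clear. For $s\geq2$ let $Z$ be the last
non-trivial term of the lower central series. It is central, and
\begin{equation}\label{dist}
|\exp Y|\leq C(1+\|Y\|)^{1/s}
\end{equation}
for $Y$ in its Lie algebra \cite{Gu}. Let $q$ be an integer that serves as $m_0$ for $N/Z$, $\ell$ and $\kappa/2$.
Divide the product into $k=\lfloor m/q\rfloor$ blocks of $q$ factors and a remainder. Write the $j$th block as
$u_jz_j$, where $z_j\in Z$ and $|u_j|$ equals the length of the image of the block in $N/Z$. By the induction hypothesis
\[
\sum_j|u_j|\leq\sum_i|\pi(g_i)|+\kappa m/2 .
\]
Since $|z_j|\leq2q\ell$, we get $|z_1\cdots z_k|=O(m^{1/s})$ from \eqref{dist}. The $z_j$ are central and the
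remainder has length at most $q\ell$, so the result follows.
\end{proof}

\begin{lemma}\label{straight}
There are constants $C_1,a\geq1$ with the following property. For each integer $\ell\geq1$ there are $\eta>0$
and a list of at most $C_1\ell^a$ paths $[0,\ell]\to N$ such that every $1$-Lipschitz path
$\sigma:[0,\ell]\to N$ with
\[
|\sigma(0)|\leq3\qquad\text{and}\qquad|\pi(\sigma(0)^{-1}\sigma(\ell))|\geq\ell-\eta
\]
is at uniform distance at most $2$ from a path on the list.
\end{lemma}

\begin{proof}
Suppose first that the hypothesis holds with $\eta=0$. Then $\pi\circ\sigma$ is a straight segment of unit
speed. This forces $\sigma$ to be horizontal, so $\sigma(t)=\sigma(0)\exp(tX)$ for a unit vector $X$
orthogonal to $[\mathfrak n,\mathfrak n]$. By the Arzel\`a--Ascoli theorem, if $\eta$ is small enough then
every $\sigma$ as in the statement is at uniform distance at most $1$ from a path $u\exp(tX)$ with
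$|u|\leq3$ and $\|X\|\leq1$.

In the left trivialization, the derivatives of $u\exp(tX)$ with respect to $u$ and $X$ are
\[
\Ad(\exp(-tX))\qquad\text{and}\qquad\int_0^t\Ad(\exp(-t'X))\,dt'.
\]
Since $N$ is nilpotent, these are bounded by a fixed polynomial in $\ell$ for $0\leq t\leq\ell$ and $\|X\|\leq1$.
So a set of at most $C_1\ell^a$ pairs $(u,X)$ suffices to approximate all these paths within $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nil}]
Let $f:M\to N$ be the submersion and suppose that its fibers have diameter at most $D$. By horizontal lifting,
\begin{equation}\label{add}
d(f(x),f(y))\leq d(x,y)\leq d(f(x),f(y))+D .
\end{equation}
Fix $\lambda$ and $R$, and let $\mathcal Z$ be either $\V$ or $\O$. Fix a maximal $1$-separated set
$\N\subset N$ and a point $x_0\in\N$. It is enough to show that almost surely $\mathcal Z$ contains no ray
$\g$ whose projection $\sigma=f\circ\g$ starts within $3$ of $x_0$.

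Let $\ell$ be an integer to be chosen and let $\eta$ be as in Lemma~\ref{straight}. Put
$g_i=\sigma((i-1)\ell)^{-1}\sigma(i\ell)$, and call the $i$th piece of $\sigma$ {\it straight} if
$|\pi(g_i)|\geq\ell-\eta$. By \eqref{add} we have $|g_1\cdots g_m|\geq m\ell-D$. Lemma~\ref{drift} with
$\kappa=\eta/(2\ell)$ gives
\[
\sum_{i=1}^m\big(\ell-|\pi(g_i)|\big)\leq D+\kappa m\leq\eta m/\ell
\]
for all large $m$, uniformly in $\g$. The terms are non-negative, so at most $m/\ell$ of the first $m$
pieces fail to be straight.

We now construct, one piece at a time, points $x_1,\dots,x_{m\ell}\in\N$ with $d(x_j,\sigma(j))\leq3$.
If the $i$th piece is straight, translate the list of Lemma~\ref{straight} on the left by $x_{(i-1)\ell}$,
choose a path on it within $2$ of the piece, and round the values of that path at integer times to nearest points of $\N$ by a
fixed rule. There are at most $C_1\ell^a$ outcomes. If the piece is not straight, round the points
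$\sigma(j)$ themselves. Then $d(x_{j-1},x_j)\leq5$, so there are at most $C_2^\ell$ outcomes, where $C_2$ bounds the
number of points of $\N$ in a closed ball of radius $5$. As $\g$ varies we obtain in all at most
\begin{equation}\label{count}
(2C_1C_2\ell^a)^m
\end{equation}
sequences $(x_j)$.

Fix one of them and let $E_j$ be the preimage under $f$ of the closed ball of radius $3$ about $x_j$.
By \eqref{add},
\[
\diam E_j\leq D+6\qquad\text{and}\qquad d(E_j,E_k)\geq|j-k|-D-12 .
\]
A closed ball of radius $D+6$ misses $\mathcal Z$ with a probability $q>0$ that does not depend on its center.
Whether $E_j$ meets $\mathcal Z$ depends only on the points of $\Pi$ within $R$ of $E_j$. So these events are
independent as $j$ runs over the multiples of a fixed integer $j_0>2R+D+12$. The probability that every $E_j$
meets $\mathcal Z$ is thus at most $(1-q)^{m\ell/j_0}$.

If $\g\subset\mathcal Z$ then every $E_j$ in its sequence meets $\mathcal Z$. By \eqref{count}, the probability that such a ray exists
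is at most
\[
\big(2C_1C_2\ell^a(1-q)^{\ell/j_0}\big)^m .
\]
Choose $\ell$ so that the quantity in parentheses is less than one and let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have seen that (i) implies (ii), and clearly (ii) implies (iii). Suppose that (i) fails, so that $G$ has
polynomial growth. We must find an opaque invariant metric.

By a theorem of Losert \cite{Lo}, there is a proper homomorphism with cocompact image from $G$ to a group
$N\rtimes Q$, where $N$ is a simply connected nilpotent Lie group and $Q$ is a compact group of automorphisms
of $N$. Give $N$ a left-invariant metric that is also invariant under $Q$. Then $G$ acts smoothly, properly and
cocompactly on $N$ by isometries.

Let $K_1\supset K$ be a maximal compact subgroup of $G$. The global slice theorem of Abels \cite{Ab} says that
a manifold with a smooth proper $G$-action has the form $G\times_{K_1}P$, where $P$ is a closed
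$K_1$-invariant submanifold. Apply this to $N$. Then $P$ is compact since the action is cocompact, and $P$ is
contractible since $N$ and $G/K_1$ are. A contractible compact manifold without boundary is a point. Hence
$N=G/K_1$ as a $G$-space.

Choose a $K$-invariant complement to $\mathfrak k_1/\mathfrak k$ in $\mathfrak g/\mathfrak k$, where
$\mathfrak k$ and $\mathfrak k_1$ are the Lie algebras of $K$ and $K_1$. Give the complement the inner product coming from $N$, give
$\mathfrak k_1/\mathfrak k$ any $K$-invariant inner product, and declare the two spaces orthogonal.
For the resulting invariant metric, $G/K\to G/K_1$ is a Riemannian submersion whose fibers are compact and mutually
congruent. This metric is opaque by Theorem~\ref{nil}.
\end{proof}

\section{Nearly Euclidean metrics}\label{near}

It remains to prove Theorem~\ref{flat}. Ma\~n\'e \cite{Ma} observed that the orbits of any vector field are
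minimizers of a suitable Lagrangian. We first show that, for vector fields on a torus given by trigonometric
polynomials, something similar can be done with a homogeneous metric.

\begin{proposition}\label{embed}
Let $\Xi:\R^k\to\R^k$ be a $\Z^k$-periodic trigonometric polynomial. There is a Lie group $G=E\rtimes\R^k$,
with $E$ a vector space, and a continuous family of left-invariant metrics $g_\ep$, $\ep\geq0$, such that
$g_0$ is Euclidean and the following holds. For each solution of $\dot\theta=\Xi(\theta)$ there is a line
$\g$ for $g_\ep$ with $\g(0)=(0,\theta(0))$ whose projection to $\R^k$ is $t\mapsto\theta(\ep t)$.
\end{proposition}

\begin{proof}
Let $F$ contain one vector from each pair $\pm\nu$ of non-zero frequencies of $\Xi$. Let $f_1,\dots,f_p$ be the
functions
\[
1,\qquad\cos(2\pi\nu\cdot\theta),\qquad\sin(2\pi\nu\cdot\theta)\qquad(\nu\in F),
\]
each divided by $\sqrt{1+|F|}$. Then
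\begin{equation}\label{one}
\sum_af_a(\theta)^2=1\qquad\text{and}\qquad\Xi(\theta)=\sum_af_a(\theta)\,\xi_a
\end{equation}
for certain $\xi_a\in\R^k$. Let $E$ be the span of the $f_a$, with these as an orthonormal basis. The
translations $T_\theta f=f(\cdot+\theta)$ act orthogonally on $E$. Define $G$ by the product
\[
(f,\theta)(f',\theta')=(f+T_\theta f',\theta+\theta').
\]
Let $g_\ep$ be the metric for which the left-invariant vector fields
\[
Y_a(f,\theta)=(T_\theta f_a,\ep\xi_a)\quad(1\leq a\leq p),\qquad\frac{\partial}{\partial\theta_i}\quad(1\leq i\leq k)
\]
form an orthonormal frame. Then $g_0$ is the Euclidean metric of $E\times\R^k$.

Consider the function $\beta(f,\theta)=f(0)$. We have $Y_a\beta=f_a(\theta)$ and
$\partial\beta/\partial\theta_i=0$, so its gradient for $g_\ep$ is $\sum_af_a(\theta)Y_a$. By \eqref{one} this is
a unit vector field whose $\R^k$-component is $\ep\,\Xi(\theta)$. Thus $\beta$ is $1$-Lipschitz and increases
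at unit rate along the integral curves of its gradient. These curves have unit speed and are defined for all time, so they are lines.
\end{proof}

Next we choose a vector field whose orbits follow all oriented paths in $\Z^4$. For a doubly-infinite sequence
$w=(w_j)$ with entries in $\{1,2,3,4\}$ define $W_j\in\Z^4$ by
\[
W_0=0,\qquad W_{j+1}-W_j=e_{w_j},
\]
where $e_1,\dots,e_4$ is the standard basis.

\begin{lemma}\label{flow}
There is a $\Z^7$-periodic trigonometric polynomial vector field $\Xi$ on $\R\times\R^2\times\R^4$ such that for
each $w$ and each $n$ some orbit $\theta(t)=(t,x(t),y(t))$ satisfies
\[
x(0)\in[0,1]^2\qquad\text{and}\qquad\|y(j)-W_j\|_\infty\leq\tfrac14\quad\text{for all integers }|j|\leq n.
\]
\end{lemma}

\begin{proof}
Smale's horseshoe \cite{Sm} provides a diffeomorphism $\Phi$ of $\R^2/\Z^2$, smoothly isotopic to the identity,
and disjoint compact sets $Q_1,\dots,Q_4$ with the following property. For each $w$, every diffeomorphism
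sufficiently $C^1$-close to $\Phi$ has an orbit that lies in $Q_{w_j}$ at each time $j\in\Z$. Write $\Phi$ as
the time-one map of $\dot x=X(t,x)$, where $X$ is smooth, $\Z^3$-periodic and vanishes for $0\leq t\leq\frac23$.

Let $\Psi:\R^2/\Z^2\to\R^4$ be smooth and equal to $e_i$ on $Q_i$. Let $\chi_1,\chi_2\geq0$ be smooth functions on
$\R/\Z$ with integral one, supported in $(0,\frac13)$ and $(\frac13,\frac23)$ respectively. Put
\[
Y(t,x,y)=\chi_1(t)\Psi(x)-\chi_2(t)(\sin2\pi y_1,\dots,\sin2\pi y_4).
\]
Consider a solution of $\dot x=X$, $\dot y=Y$ with $x(0)\in Q_i$. During the first third of the period $y$ moves by $e_i$,
and during the second third each coordinate of $y$ moves towards the nearest integer. Thus for $z\in\Z^4$
\begin{equation}\label{step}
x(0)\in Q_i,\quad\|y(0)-z\|_\infty\leq\tfrac14\qquad\Longrightarrow\qquad\|y(1)-z-e_i\|_\infty<\tfrac14 .
\end{equation}
By compactness and periodicity, \eqref{step} persists under small periodic perturbations. So we may replace $X$ and $Y$ by
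$C^1$-close trigonometric polynomials in the same variables and keep both \eqref{step} and the property of
the horseshoe. Let $\Xi=(1,X,Y)$. Given $w$, choose a solution $x$ with $x(0)\in[0,1]^2$ and $x(j)\in Q_{w_j}$ modulo $\Z^2$ for all $j$,
and start $y$ at $y(-n)=W_{-n}$. The lemma follows from \eqref{step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flat}]
Apply Proposition~\ref{embed} to the vector field of Lemma~\ref{flow}, and fix $\ep,R>0$. Choose the $w_j$
independently and uniformly. Given $n$, select an orbit $\theta$ as in Lemma~\ref{flow} for the range
$|j|\leq\ep n+1$, depending only on the $W_j$ in that range. Let $\g_n$ be the restriction to $[-n,n]$ of the
corresponding line. Since $\theta(0)$ is bounded, this is a random family.

The projection of $G$ to $\R^k$ is a homomorphism and so is Lipschitz. Hence if
$d(\g_n(t),\g_n'(t'))\leq2R$ then $\theta(\ep t)-\theta'(\ep t')$ is bounded. Its first coordinate is
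$\ep(t-t')$, and $\Xi$ is bounded. It follows that $\|W_j-W_j'\|_\infty\leq C$ for $j=\lfloor\ep t\rfloor$, where $C$
does not depend on $n$. Therefore
\[
U_R(\g_n,\g_n')\leq\tau_R(1/\ep)\cdot\#\{j\in\Z;\ \|W_j-W_j'\|_\infty\leq C\}.
\]
We finish with the observation used for oriented percolation in \cite{CD}. For $j\geq0$ and for $j\leq0$ the
differences $W_j-W_j'$ form two independent random walks whose steps generate a lattice of rank three.
These walks are transient, so by the Markov property the number of their visits to a finite set has an exponential
tail. The hypothesis of Proposition~\ref{second} thus holds for some $\lambda_0>0$, which completes the proof.
\end{proof}

\end{document}
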